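# A short proof of the norm relations for Eisenstein classes on GSp₆

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cauchi and Rodrigues Jacinto constructed integral classes in the étale cohomology of Siegel sixfolds which satisfy the Euler system norm relations at $p$. We prove their theorem with no auxiliary level towers, orbit computation or index count. An explicit rational function labels a tree of cosets by units modulo $p^m$. The cyclotomic relation then expresses the fact that each vertex has one predecessor. A separate short argument shows that our classes are theirs.

## 1. Introduction

### 1.1. The theorem

Fix any prime $p$. Let $V$ have basis $(e_1,e_2,e_3,f_3,f_2,f_1)$ and symplectic form $\omega=\omega_1+\omega_2+\omega_3$. Here $\omega_i$ factors through the projection to $V_i=\langle e_i,f_i\rangle$, and $\omega_i(e_i,f_i)=1$. Let $G=\mathrm{GSp}(V)$, with multiplier $\nu$. Let $H=\mathrm{GL}_2\times_{\det}\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$ be the subgroup preserving each $V_i$. Define $\eta\in G(\mathbf Q_p)$ and $u\in G(\mathbf Z_p)$ by
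$$\eta=\mathrm{diag}(p^3,p^2,p^2,p,p,1),\qquad ue_i=e_i,\qquad uf_i=f_i+\sum_{j\ne i}e_j .$$
Let $N,L,\bar N\subset G$ be the upper unipotent, block diagonal and lower unipotent subgroups for the block sizes $(1,2,2,1)$.

Fix a subgroup $\Gamma\subset G(\mathbf F_p)$ with $\Gamma=(\Gamma\cap N)(\Gamma\cap L)(\Gamma\cap\bar N)$. For $n\ge1$ put
$$K_n=\{g\in G(\mathbf Z_p):\ g\bmod p\in\Gamma,\ \text{ last row of }g\equiv(0,\dots,0,1)\bmod p^n\}.$$
The group $K_{n,0}$ of [CRJ, §3.4] is the case $\Gamma=\left\{\left(\begin{smallmatrix}aI_3&0\\ *&I_3\end{smallmatrix}\right)\right\}$. The Borel subgroup and the parabolic $NL$ are also allowed. As in [CRJ], we fix a sufficiently small level away from $p$, for example a principal level $\ge3$, and omit it from the notation.

Let $W$ be a $G$-stable $\mathbf Z_p$-lattice in an irreducible algebraic representation, and $\mathcal W$ the associated local system. Fix an integer $d$ with $p^{-d}\eta^{-1}W\subset W$, and put
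$$\mathcal U_p'=p^{-d}[K_n\eta^{-1}K_n].$$
In [CRJ], $W$ is an admissible lattice in $V^\lambda\otimes\nu^{-|\lambda|}$ and $d=\lambda_2+\lambda_3$. This is allowed because $W$ is the sum of its weight spaces and its largest $\eta$-weight is $-(\lambda_2+\lambda_3)$. Let $\sigma_p$ be the image of $p^{-1}\in\mathbf Q_p^\times$ under the Artin map.

**Theorem.** *Let $(E_r)$ be any of the families of Eisenstein classes of §2, with its twist $q$. There are classes*
$$z_{n,m}\in H^7_{\text{ét}}\big(\mathrm{Sh}_G(K_n)_{\mathbf Q(\zeta_{p^m})},\mathcal W(4+q)\big)\qquad(n\ge1,\ m\ge0)$$
*with the following properties.*

1. $(\mathrm{pr}^{K_{n+1}}_{K_n})_*\,z_{n+1,m}=z_{n,m}$.
2. *For $m\ge1$,* $\ \mathrm{norm}^{\mathbf Q(\zeta_{p^{m+1}})}_{\mathbf Q(\zeta_{p^m})}\,z_{n,m+1}=\sigma_p^{-3}\,\mathcal U_p'\,z_{n,m}$.
3. *For $m\ge1$, $z_{n,m}$ is the class of [CRJ]: the push-forward of the Eisenstein class along the translate of $\mathrm{Sh}_H$ by $u\eta^m$.*

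Parts 1 and 2 are the main theorem of [CRJ]. Part 3 is made precise in §5, where we also correct a small inconsistency in the level groups of the arXiv version of [CRJ]. As in [CRJ], no non-vanishing is asserted.

### 1.2. Earlier proofs

The proof in [CRJ] follows [LLZ] and [LSZ]. Its key lemma rests on a system of thirteen congruences, whose solution is sketched in an appendix. Loeffler [L, §4] axiomatised the method and replaced such calculations by an open orbit hypothesis. His argument is the simplest earlier one that I know. Applied here, it has four steps:

- Introduce three auxiliary towers of level groups.
- Show that a mirabolic subgroup of $H$ has an open orbit on a flag variety of $G$, and control the stabiliser.
- Deduce an equality of indices, and hence a Cartesian square at the auxiliary levels.
- Move the resulting relation to level $K_n$, by showing that the Hecke operator commutes with the push-forwards involved.

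The tame norm relations, a separate problem, are treated by Shah [S2].

### 1.3. What is new

The new contribution is the proof. Parts 1 and 2 are proved in §§3–4 without any of those four steps. We work at level $K_n$ throughout. In place of the open orbit we use a single function $F$, whose invariance is visible from its formula. Relation 1 then holds by construction, and relation 2 is one base change. An orbit statement is needed only for part 3, and we prove it by writing down a basis. The proof of the relations also works when there is no open orbit (§6).

The model is the distribution relation for the Mazur–Tate elements $\sum_a[a]\otimes\{a/p^m\to i\infty\}$, with $F$ in the role of $a$. Several ingredients have precedents:

- Successor operators on trees are used for vertical relations in [BBJ].
- Attaching integral classes to sets of cosets is in the spirit of [S1] and [CFL].
- The cyclotomic variable is treated as a separate factor in [L].
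- Semi-invariant functions on flag varieties are used in [LRZ] to vary the weight.
- The elements $u,\eta$ and the branching vectors below come from [CRJ].

## 2. Standard inputs

This section recalls the background which any construction of these classes uses.

**Towers and sheaves.** Let $X$ and $Y$ be the Shimura varieties of $G$ and $H$ at infinite level at $p$, with the natural map $\iota:Y\to X$. They have dimensions $6$ and $3$, and the induced maps at finite level are finite. For each level group $K$ below, $X\to X/K=\mathrm{Sh}_G(K)$ is a $K$-torsor, and likewise for $Y$.

For a left $K$-set $S$, write $X\times^KS$ for the quotient of $X\times S$ by $(\xi\kappa,s)\sim(\xi,\kappa s)$. Thus $\mathcal W=X\times^KW$. As in [CRJ], the character $\nu$ gives the sheaf $\mathbf Z_p(-1)$.

**Push-forward.** Let $f:Z\to Z'$ be a finite morphism of smooth equidimensional $\mathbf Q$-varieties, put $e=\dim Z'-\dim Z$, and let $\mathcal F$ be lisse on $Z'$. In continuous étale cohomology there is a map
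$$f_*:H^i(Z,f^*\mathcal F)\to H^{i+2e}(Z',\mathcal F(e)).$$
It is natural in $\mathcal F$ and compatible with composition and with étale base change [SGA4, J]. It is the trace when $f$ is étale and the Gysin map when $f$ is a closed immersion.

**The Hecke operator.** Put $T=X\times^{K_n}(K_n\eta K_n/K_n)$. Define finite étale maps $\alpha,\beta:T\to X/K_n$ and a sheaf map $\phi:\alpha^*\mathcal W\to\beta^*\mathcal W$ by
$$\alpha[\xi,\gamma]=\xi,\qquad\beta[\xi,\gamma]=\xi\gamma,\qquad\phi[\xi,w]=[\xi\gamma,\,p^{-d}\gamma^{-1}w].$$
By definition, $\mathcal U_p'=\beta_*\phi\,\alpha^*$.

**Roots of unity.** Put $C_m=\operatorname{Spec}\mathbf Q(\zeta_{p^m})$. The Weil pairing gives maps $\varepsilon_m:X\to C_m$, compatible in $m$, with
$$\varepsilon_m(\xi g)=\varepsilon_m(\xi)\cdot\nu(g).$$
Here $\mathbf Q_p^\times$ acts on $C_m$ by class field theory, and $\mathbf Z_p^\times$ acts through $(\mathbf Z/p^m)^\times$. The element $p\in\mathbf Q_p^\times$ acts trivially, since it differs from the principal idele $p$ by units at the primes $\ell\neq p$ and a positive real number. In particular $\sigma_p=1$ on $\mathbf Q(\zeta_{p^m})$, so we may drop it from relation 2.

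**Eisenstein classes.** Fix $k\ge0$ and an integer $c>1$ prime to $6p$ and to the tame level. Kings ([K]; see also [KLZ, §4]) constructs integral classes
$${}_c\mathrm{Eis}^k_r\in H^1\big(Y_1(p^r),\mathcal H^k(1)\big),\qquad r\ge1,$$
which are compatible under trace. Here the modular curves carry the fixed tame level, and $\mathcal H^k$ is the sheaf of $\mathrm{TSym}^k(\mathbf Z_p^2)\otimes\det^{-k}$.

Let $U_r\subset H(\mathbf Z_p)$ consist of the elements with last row $\equiv(0,\dots,0,1)\bmod p^r$. The cover $Y/U_{r+1}\to Y/U_r$ is the pull-back of $Y_1(p^{r+1})\to Y_1(p^r)$ along the first projection, since both parametrise $p$-th roots of the marked point. So the pull-backs of Kings's classes are trace-compatible. Applying any $H$-equivariant map
$$\mathrm{br}:\mathrm{TSym}^k(V_1\otimes\mathbf Z_p)\otimes\nu^{-k}\to W\otimes\nu^{-q}$$
gives trace-compatible classes
$$E_r\in H^1(Y/U_r,\mathcal W(1+q)).$$
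Trace-compatibility is the only property of $(E_r)$ that we use. In particular, all the branching maps of [CRJ] are covered.

For every $W$ there is a non-zero map $\mathrm{br}$, for suitable $k$ and $q$. Indeed, let $\lambda$ be the highest weight of $W$, and consider the Cartan product
$$e_1^{\lambda_1-\lambda_2}\cdot(e_1\wedge f_1-e_2\wedge f_2)^{\lambda_2-\lambda_3}\cdot\big(e_1\wedge(e_2\wedge f_2-e_3\wedge f_3)\big)^{\lambda_3}\in V^\lambda .$$
Its factors are $H$-highest weight vectors in the three fundamental representations. It is non-zero, because by Borel–Weil the Cartan product is multiplication in the domain $\mathbf Q[G]$. So it generates a copy of $\mathrm{Sym}^k V_1\otimes\nu^{\lambda_2}$ with $k=\lambda_1-\lambda_2+\lambda_3$. Twisting and clearing denominators gives $\mathrm{br}$.

## 3. A labelled tree

Let $M\subset G$ be the subgroup of matrices with last row $(0,\dots,0,1)$. It contains $N$, $u$ and $\eta$. Put
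$$Q=H\cap M,\qquad P^-=L\bar N\cap M,\qquad J=K_n\cap M(\mathbf Q_p).$$
Thus $P^-$ is the stabiliser in $M$ of the flag $\langle f_1\rangle\subset\langle f_1,f_2,f_3\rangle$. The group $J$ does not depend on $n$. We regard $M(\mathbf Q_p)/J$ as a subset of $G(\mathbf Q_p)/K_n$ for every $n$.

### The function $F$

Let $R$ be a ring and $g\in M(R)$. Write $x=gf_1$, $y=gf_2$, $y'=gf_3$, and put
$$D(g)=\begin{pmatrix}\omega_2(x,y)&\omega_2(x,y')\\ \omega_3(x,y)&\omega_3(x,y')\end{pmatrix},\qquad F(g)=\frac{\det D(g)}{\omega_3(y,y')}.$$
Call $g$ *generic* if the numerator and the denominator are both units.

Left multiplication by $h\in Q(R)$ multiplies each pairing by $\nu(h)$. An element $b\in P^-(R)$ fixes $f_1$ and acts on $\langle f_2,f_3\rangle$ by some $\delta(b)\in\mathrm{GL}_2(R)$. So $D(gb)=D(g)\delta(b)$, and right multiplication by $b$ multiplies both numerator and denominator by $\det\delta(b)$. Hence, if $g$ is generic, so is $hgb$, and
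$$F(hgb)=\nu(h)F(g).\tag{A}$$

At $g=u$, the matrix $D$ is the identity and $\omega_3(y,y')=1$. So $F(u)=1$, and every element of
$$\Omega=\{g\in M(\mathbf Z_p):\ g\bmod p\in Q(\mathbf F_p)\,u\}$$
is generic.

### Successors

The map $g\mapsto\eta^{-1}g\eta$ fixes the diagonal blocks. It multiplies each entry below them by $p$, $p^2$ or $p^3$, and divides each entry above them by one of these. We recall the standard consequence
$$K_n\eta K_n=(J\cap N)\,\eta K_n.\tag{B}$$
To see it, let $\kappa\in K_n$. Its reduction lies in the open cell $N\times L\times\bar N$. So $\kappa=vl\bar v$ with integral factors, each of which reduces into $\Gamma$. Then $v\in J$, and so $l\bar v\in K_n$. The matrix $\eta^{-1}l\bar v\eta$ is congruent to $l$ modulo $p$ and still satisfies the condition on the last row. It therefore lies in $K_n$, which gives $\kappa\eta K_n=v\eta K_n$.

Call the cosets contained in $gK_n\eta K_n$ the *successors* of $gK_n$. By (B), the successors of $gJ\in M(\mathbf Q_p)/J$ are the cosets $gv\eta J$ with $v\in J\cap N$, whatever $n$ is.

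For $m\ge0$, define a finite $Q(\mathbf Z_p)$-set and a labelling of it:
$$S_m=\Omega\,\eta^mJ/J,\qquad t_m(g\eta^mJ)=F(g)\bmod p^m\in(\mathbf Z/p^m)^\times\quad(g\in\Omega).$$

**Lemma 1.**

*(a) The label $t_m$ is well defined, and $t_m(hs)=\nu(h)t_m(s)$ for $h\in Q(\mathbf Z_p)$.*

*(b) Let $m\ge1$. Then $S_{m+1}$ is the disjoint union, over $s\in S_m$, of the sets of successors of $s$. If $s'$ is a successor of $s$, then $t_{m+1}(s')\equiv t_m(s)\bmod p^m$.*

*Proof.* (a) Suppose $g\eta^mJ=g'\eta^mJ$ with $g,g'\in\Omega$. Then $g^{-1}g'$ lies in $M(\mathbf Z_p)\cap\eta^mJ\eta^{-m}$, so its reduction modulo $p^m$ lies in $P^-$. Both claims follow from (A) over $\mathbf Z/p^m$.

(b) The successors of $s=g\eta^mJ$ are the cosets $g_v\eta^{m+1}J$, where
$$g_v=g\,\eta^mv\eta^{-m},\qquad v\in J\cap N.$$
Since $g_v\equiv g\bmod p^m$, they lie in $S_{m+1}$ and their labels reduce to $t_m(s)$. Taking $v=1$ shows that every element of $S_{m+1}$ occurs.

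Note that $g_v\eta^mJ=s$. So, for disjointness, it suffices to show that $g\eta^{m+1}J=g'\eta^{m+1}J$ implies $g\eta^mJ=g'\eta^mJ$ for $g,g'\in\Omega$. Put $a_j=\eta^{-j}g^{-1}g'\eta^j$, so that $a_{m+1}\in J$.

Since $a_0$ is integral, the entries of $a_m$ and $a_{m+1}$ below the diagonal blocks are divisible by $p$. Since $a_{m+1}$ is integral, so are the entries of $a_m$ above the diagonal blocks. Thus $a_m\bmod p$ is the $L$-component of $a_{m+1}\bmod p$, and this lies in $\Gamma$. Hence $a_m\in J$. ∎

## 4. The classes and the norm relations

Choose $r\ge n+3m$. If $h\equiv1\bmod p^r$ and $g\in\Omega$, then $\eta^{-m}g^{-1}hg\eta^m\equiv1\bmod p^n$. So such an $h$ fixes every point of $S_m\subset G(\mathbf Q_p)/K_n$. The groups $U_r$ and $Q(\mathbf Z_p)$ have the same image $Q(\mathbf Z/p^r)$ modulo $p^r$. Hence $U_r$ acts on $S_m$ through this image, and Lemma 1(a) holds for $h\in U_r$.

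Put $Z_m=Y\times^{U_r}S_m$, and let $\alpha_m:Z_m\to Y/U_r$ be the finite étale projection. For $s=gK_n\in S_m$, define
$$\beta_m:Z_m\to X/K_n\times C_m,\qquad[\xi,s]\mapsto\big(\iota(\xi)g,\ \varepsilon_m(\iota\xi)\cdot t_m(s)\big),$$
$$\phi_m:\alpha_m^*\mathcal W\to\beta_m^*\mathcal W,\qquad[\xi,w]\mapsto[\iota(\xi)g,\ p^{-md}g^{-1}w].$$
These formulas do not depend on the representative $g$. They respect the relation $(\xi h,s)\sim(\xi,hs)$; for the second component of $\beta_m$ this is Lemma 1(a).

The map $\phi_m$ is integral because $g\in G(\mathbf Z_p)\eta^mG(\mathbf Z_p)$. The map $\beta_m$ is finite because $Z_m$ is a finite disjoint union of Shimura varieties for $H$, each mapping to $X/K_n$ by a translate of $\iota$. We define
$$\boxed{\,z_{n,m}=\beta_{m*}\,\phi_m\,\alpha_m^*E_r\,}\ \in H^7(X/K_n\times C_m,\mathcal W(4+q)).$$

Replacing $r$ by $r+1$ pulls this correspondence back along $Y/U_{r+1}\to Y/U_r$. By base change and the trace-compatibility of $(E_r)$, the class does not depend on $r$.

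**Proof of part 1.** Use the same large $r$ for $n$ and $n+1$. Then $Z_m$, $\alpha_m$ and $\phi_m$ are the same for both. The map $\beta_m$ for $n$ is the map $\beta_m$ for $n+1$ followed by $\mathrm{pr}^{K_{n+1}}_{K_n}$. ∎

**Proof of part 2.** Use the same large $r$ for $m$ and $m+1$, and extend the correspondence $(T,\alpha,\beta,\phi)$ to $C_m$. Pull back the cover $\alpha$ along $\beta_m$. The fibre of the resulting cover of $Z_m$ above $[\xi,s]$ is the set of successors of $s$. By Lemma 1(b), this cover is $Z_{m+1}$. So we have a Cartesian square
$$\begin{array}{ccc}
Z_{m+1}&\xrightarrow{\ \ \theta\ \ }&T\times C_m\\
{\scriptstyle\pi}\downarrow&&\downarrow{\scriptstyle\alpha}\\
Z_m&\xrightarrow{\ \beta_m\ }&X/K_n\times C_m .
\end{array}$$
Explicitly, if $s'=g\gamma K_n$ is a successor of $s=gK_n$, then
$$\pi[\xi,s']=[\xi,s],\qquad\theta[\xi,s']=\big([\iota(\xi)g,\gamma],\ \varepsilon_m(\iota\xi)\cdot t_m(s)\big).$$

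Let $\rho:X/K_n\times C_{m+1}\to X/K_n\times C_m$ be the projection, so that $\rho_*$ is the norm. The congruence of labels in Lemma 1(b) gives $\beta\theta=\rho\beta_{m+1}$. Clearly $\alpha_m\pi=\alpha_{m+1}$. Finally $\theta^*\phi\circ\pi^*\phi_m=\phi_{m+1}$, because
$$(p^{-d}\gamma^{-1})(p^{-md}g^{-1})=p^{-(m+1)d}(g\gamma)^{-1}.$$
The base change formula $\alpha^*\beta_{m*}=\theta_*\pi^*$ now gives
$$\mathcal U_p'z_{n,m}=\beta_*\phi\,\alpha^*\beta_{m*}\phi_m\alpha_m^*E_r=(\beta\theta)_*\phi_{m+1}\alpha_{m+1}^*E_r=\rho_*z_{n,m+1}.\qquad∎$$

Both relations are now proved, with integral coefficients and for every prime $p$.

## 5. The classes are those of Cauchi and Rodrigues Jacinto

Let $m\ge1$ and $r=n+3(m+1)$. Let $M_r\subset G(\mathbf Z_p)$ be the subgroup with last row $\equiv(0,\dots,0,1)\bmod p^r$, and put
$$K'=\{g\in M_r\cap\eta^mM_r\eta^{-m}:\ g\equiv1\bmod p^m\},$$
$$K_{n,m}=\{g\in K_n:\ \nu(g)\equiv1\bmod p^m\}.$$
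In [CRJ, §§3.3–3.5], $E_r$ is pulled back to $Y/(H\cap uK'u^{-1})$. It is then pushed forward to $X/K_{n,m}$ along $\xi\mapsto\iota(\xi)u\eta^m$, with $p^{-md}(u\eta^m)^{-1}$ acting on the coefficients. Finally it is transported to $X/K_n\times C_m$ by $(\mathrm{pr},\varepsilon_m)$.

That construction uses the inclusion $\eta^{-m}K'\eta^m\subset K_n$. The left side has image $N(\mathbf F_p)$ modulo $p$, so the inclusion holds exactly when $\Gamma\supset N(\mathbf F_p)$. This fails for the group $K_{n,0}$ printed in the arXiv version. We therefore read $K'$ as
$$K''=K'\cap\eta^mK_n\eta^{-m},$$
the largest subgroup of $K'$ for which the inclusion holds. If $\Gamma\supset N(\mathbf F_p)$, then $K''=K'$ and nothing changes. The theorem thus covers both possible corrections, shrinking $K'$ or changing $\Gamma$.

**Lemma 2.** *Over any ring $R$, every generic $g\in M(R)$ is uniquely of the form $hub$ with $h\in Q(R)$ and $b\in P^-(R)$.*

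*Proof.* Put $t=F(g)$. The map $\delta:P^-(R)\to\mathrm{GL}_2(R)$ is onto, so we may assume $D(g)=tI_2$. Then $\omega_3(y,y')=t$. Using subscripts for the components in $V_1,V_2,V_3$, define $h$ by
$$(e_1,f_1)\mapsto(te_1,x_1),\qquad(e_2,f_2)\mapsto(x_2,y_2),\qquad(e_3,f_3)\mapsto(x_3,y'_3).$$
The $f_1$-coordinate of $x$ is $1$ and all three determinants equal $t$, so $h\in Q(R)$.

Replace $g$ by $h^{-1}g$. Now $D(g)=I_2$ and $\omega_3(y,y')=1$, and $y,y'$ have $f_1$-coordinate $0$. Hence, for some $a,a',a''\in R$,
$$x=f_1+e_2+e_3,\qquad y=f_2+ae_1+e_3,\qquad y'=f_3+a'e_1+a''e_2.$$
These vectors are pairwise orthogonal for $\omega$, which forces $a=a'=a''=1$. So $u^{-1}g$ fixes $f_1,f_2,f_3$, and it lies in $P^-(R)$.

For uniqueness, suppose $hu=ub$. Applying $F$ gives $\nu(h)=1$. Applying $D$ then gives $\delta(b)=I_2$. So $h$ fixes each $uf_i$, and hence each of their components in $V_1,V_2,V_3$. These components include all six basis vectors, so $h=1$. ∎

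**Proof of part 3.** Put $s_0=u\eta^mJ$. Write $g\in\Omega$ as $hub$ over $\mathbf Z_p$. Uniqueness over $\mathbf F_p$ gives $b\equiv1\bmod p$. Hence $\eta^{-m}b\eta^m\in J$ and $g\eta^mJ=hs_0$. So $U_r$ is transitive on $S_m$.

Since $u\in M_r$, we have $U_r=H\cap uM_ru^{-1}$. The stabiliser of $s_0$ in $U_r$ therefore consists of the $h\in H(\mathbf Z_p)$ with
$$\kappa:=u^{-1}hu\in M_r\cap\eta^mK_n\eta^{-m}.$$
For such an $h$, the matrix $\eta^{-m}\kappa\eta^m$ is integral and keeps the last-row congruence, so it lies in $M_r$. Modulo $p^m$ we have $h\in Q$, $\kappa\in P^-$ and $hu=u\kappa$, so $\kappa\equiv1\bmod p^m$ by Lemma 2. Thus $\kappa\in K''$, and the stabiliser is exactly $H\cap uK''u^{-1}$.

It follows that $Z_m=Y/(H\cap uK''u^{-1})$. We have $t_m(s_0)=F(u)=1$, and $\nu(u\eta^m)=p^{3m}$ acts trivially on $C_m$. So $\beta_m$ is the map $\xi\mapsto\iota(\xi)u\eta^m$ followed by $(\mathrm{pr},\varepsilon_m)$, and $\phi_m$ is given by $p^{-md}(u\eta^m)^{-1}$. This is the construction of [CRJ]. ∎

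## 6. Remark: no open orbit is needed

Sections 3 and 4 use only the last three columns of a matrix and the effect of conjugation by $\eta$. For genus $\ell\ge4$, take $G=\mathrm{GSp}_{2\ell}$, let $H$ be the fibre product of $\ell$ copies of $\mathrm{GL}_2$, and put
$$\eta=\mathrm{diag}(p^4,p^3,p^3,p^2,\dots,p^2,p,p,1),$$
with blocks $(1,2,2\ell-6,2,1)$. Extend $u$ by the identity, keep the formula for $F$, and take $r\ge n+4m$. With trivial coefficients, the same proof gives classes in degree $1+\ell(\ell-1)$ satisfying relations 1 and 2.

Here $\dim Q=3\ell-1$ is smaller than $\dim G/L\bar N=6\ell-10$. So the open orbit hypothesis of [L] fails for these data. We make no claim about the arithmetic significance of these classes.
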